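\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Rf}{\mathcal{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\gm}{\mathsf{g}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Or}{\mathrm{O}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\BM}{\mathrm{BM}}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
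\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\area}{area}

\title{\bf All exotic representations of \(\Isom(\HH^n)\) via convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For each finite \(n\geq 2\), the continuous irreducible actions of \(\Isom(\HH^n)\) on the infinite-dimensional real hyperbolic space form a family \(\rho_t\), \(0<t<1\), classified by Monod and Py. Fillastre, Long and Xu realised the member \(n=2\), \(t=\frac12\) on plane convex bodies. We realise every member, in every dimension. The minimal invariant convex set \(C_t\) of \(\rho_t\) is identified, by an explicit equivariant homeomorphism, with the space of all normalised convex bodies of \(\R^n\) that are intersections of confocal paraboloids. The proof rests on a Lorentz-invariant logarithmic Brunn--Minkowski inequality, which we establish in all dimensions. We also show that \(C_t/\Isom(\HH^n)\) is homeomorphic to the Banach--Mazur compactum of \(n\)-dimensional normed spaces, and we compute the exact distance from \(C_t\) to the embedded copy of \(\HH^n\).
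\end{abstract}

\tableofcontents

\section{Introduction}

Let \(n\geq2\) be an integer and let \(G=\Isom(\HH^n)\). In finite dimension, every continuous non-elementary action of \(G\) on a real hyperbolic space preserves a totally geodesic copy of \(\HH^n\). On the separable infinite-dimensional space \(\HH^\infty\) there are also continuous irreducible actions, called \emph{exotic}. After the work of Burger, Iozzi and Monod on trees \cite{BIM}, they were studied by Delzant and Py \cite{DP} for \(n=2\) and classified by Monod and Py \cite[Theorems B and C]{MP}. Up to conjugacy there is exactly one, \(\rho_t\), for each \(0<t<1\), and it admits an equivariant map \(f_t\colon\HH^n\to\HH^\infty\) with
\begin{equation}\label{eq:MP}
\sup_{a,b\in\HH^n}\big|d_{\HH^\infty}(f_t(a),f_t(b))-t\,d_{\HH^n}(a,b)\big|<\infty~.
\end{equation}
The minimal non-empty closed convex invariant set \(C_t\subset \HH^\infty\) is a proper \(\mathrm{CAT}(-1)\) space on which \(G\) acts cocompactly \cite[Theorem D]{MP}.

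Fillastre, Long and Xu \cite{FLX}, building on \cite{DF}, found a concrete description of one of these spaces. For \(n=2\) and \(t=\frac12\), it is the space of symmetric plane convex bodies of area \(\pi\), with the distance given by the mixed area. Its quotient by \(G\) is therefore the Banach--Mazur compactum \(\BM(2)\), where \(\BM(n)\) denotes the space of isometry classes of \(n\)-dimensional real normed spaces. They ask whether convex bodies can describe the other values of \(t\), noting that powers of the mixed area reach only \(t\leq\frac12\). They also raise the case \(n\geq3\), and regard their construction as special to the plane, because \(\mathrm{SL}_n(\R)\) then has property (T) and symmetric bodies need not be zonoids.

We show that such a description exists for all \(n\) and all \(t\). Two changes are needed. The first concerns the action. Identify \(\R^n\) with the future light cone of \(\R^{1,n}\) by \(x\mapsto \hat x=(|x|,x)\). Then \(G\) acts on \(\R^n\) by positively homogeneous homeomorphisms preserving
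\[[x,y]\coloneqq\tfrac12\big(|x||y|-\langle x,y\rangle\big)~.\]
These maps are not linear in general, but they permute the solid paraboloids of revolution with focus at the origin,
\[P(y,c)\coloneqq\{x\in\R^n\mid [x,y]\leq c\}~,\qquad y\in\Sp\coloneqq\Sp^{n-1},\ c>0~.\]
A \emph{reflector body} is a compact intersection of such paraboloids that contains the origin in its interior. These convex bodies come from geometric optics; see Oliker \cite{Oliker}. Let \(r_K\) be the radial function of such a body \(K\), let \(\sigma\) be the uniform probability measure on \(\Sp\), and put
\[h_K(y)\coloneqq\max_{x\in K}\,[x,y]~,\qquad V(K)\coloneqq\int_\Sp r_K^{\,n-1}\dd\sigma~.\]
The group \(G\) acts on the space \(\Rf^1\) of reflector bodies with \(V(K)=1\), which we endow with the Hausdorff distance. The orbit of the unit ball is a family \((E_a)_{a\in\HH^n}\) of ellipsoids with a focus at the origin.

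The second change is to encode a body by a measure instead of a support function. A light ray leaving the origin in the direction \(x\) is reflected by \(\partial K\) in a direction \(\gamma_K(x)\), defined for almost every \(x\in\Sp\). For \(t\geq0\) we set
\begin{equation}\label{eq:St}
S_t(K)\coloneqq h_K^{-t}\cdot(\gamma_K)_*\big(r_K^{\,n-1}\sigma\big)~.
\end{equation}
For \(0<t<1\), the bilinear form on signed measures
\begin{equation}\label{eq:At}
\A_t(\mu,\nu)\coloneqq\frac1\kappa\iint[y,z]^t\dd\mu(y)\dd\nu(z)~,\qquad
\kappa\coloneqq\frac{\Gamma(n-1)\,\Gamma(\frac{n-1}2+t)}{\Gamma(\frac{n-1}2)\,\Gamma(n-1+t)}~,
\end{equation}
is Lorentzian and defines a copy of \(\HH^\infty\). Our map is
\[\Phi_t\colon\Rf^1\to\HH^\infty~,\qquad \Phi_t(K)\coloneqq\frac{S_t(K)}{\sqrt{\A_t(S_t(K),S_t(K))}}~,\]
and we write \(\iota_t(a)\coloneqq\Phi_t(E_a)\).

\begin{theorem}\label{thm:main}
For every \(n\geq2\) and every \(0<t<1\), the following hold.
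\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} The map \(\Phi_t\) is equivariant for an exotic representation \(\pi_t\) of \(G\), which is conjugate to \(\rho_t\) (Propositions~\ref{prop:irr} and~\ref{prop:qi}). For all \(a,b\in\HH^n\),
\[0\leq d_{\HH^\infty}(\iota_t(a),\iota_t(b))-t\,d_{\HH^n}(a,b)\leq\log2~.\]
\item\label{R2} The map \(\Phi_t\) is a homeomorphism from \(\Rf^1\) onto the minimal non-empty closed convex invariant set \(C_t\), which is the closed convex hull of \(\iota_t(\HH^n)\) (Proposition~\ref{prop:core}).
\item\label{R3} The space \(C_t\) is homeomorphic to the product of \(\R^n\) and the Hilbert cube, and \(C_t/G\) is homeomorphic to \(\BM(n)\) (Theorem~\ref{thm:BM}).
\item\label{R4} For \(n=2,3,5\), the space \(\Rf^1\) is the space of unit balls of fixed volume of all norms on the real, complex or quaternionic plane, and the identity component of \(G\) acts through linear maps (Lemma~\ref{lem:hopf}). For \(n=2\) and \(t=\frac12\), one recovers the model of \cite{FLX} (Proposition~\ref{prop:FLX}).
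\end{enumerate}
\end{theorem}

Neither \(\Rf^1\) nor the action on it depends on \(t\). So the spaces \(C_t\), which are pairwise non-homothetic \cite[Theorem D]{MP}, are a family of invariant metrics on one space of convex bodies. The remaining items of \cite[Theorem 1.1]{FLX} follow in general from \ref{R1} and \cite[Theorem C and Proposition E]{MP}: the image of \(\iota_t\) is a minimal submanifold of curvature \(-n/(t(t+n-1))\), and \(\Isom(C_t)\) is the whole of \(G\), reflections included.

The model also gives a sharp form of cocompactness, and it extends the independence statement of \cite[Theorem 1.2]{FLX}.

\begin{theorem}\label{thm:more}
For every \(n\geq2\) and every \(0<t<1\), the following hold.
\begin{enumerate}[label=(R\arabic*),start=5]
\item\label{R5} Every \(K\in\Rf^1\) satisfies
\[\cosh d_{\HH^\infty}\big(\Phi_t(K),\iota_t(\HH^n)\big)\leq\sqrt{2\kappa}~,\]
with equality if and only if \(K\) is an intersection of two paraboloids \(P(y,c)\) (Proposition~\ref{prop:radius}).
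\item\label{R6} The hyperbolic subspace generated by \(k+1\) distinct points of \(\iota_t(\HH^n)\) has dimension \(k\) (Proposition~\ref{prop:indep}).
\end{enumerate}
\end{theorem}

The main point is \ref{R2}. The representation on measures is the dual form of the principal series model of \cite{DP,MP}, and we claim no novelty for it; for recent work on boundary kernels, see \cite{DS,RS}. What has to be shown is that every positive measure not concentrated at a point is proportional to \(S_t(K)\) for exactly one \(K\in\Rf^1\). The measure \eqref{eq:St} is modelled on Lutwak's \(L_p\) surface area measure, and existence follows by the variational method of \cite{Lutwak,HLYZ}. Uniqueness for all \(t>0\) comes from the next inequality. For a positive continuous function \(f\) on \(\Sp\), put \(W(f)\coloneqq\bigcap_{y\in\Sp}P(y,f(y))\).

\begin{theorem}\label{thm:logBM}
For all \(n\geq2\), all reflector bodies \(K,L\subset\R^n\) and all \(s\in[0,1]\),
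\[V\big(W(h_K^{1-s}h_L^s)\big)\geq V(K)^{1-s}\,V(L)^s~.\]
\end{theorem}

Through \ref{R4}, the case \(n=2\) is the planar logarithmic Brunn--Minkowski inequality of B\"or\"oczky, Lutwak, Yang and Zhang \cite{BLYZ}, which we quote. The cases \(n=3,5\) are contained in Rotem's inequality for complex bodies \cite{Rotem}. A proof of the Euclidean inequality for all symmetric bodies appears in the recent preprint \cite{OAI}. We do not use it, and for general \(n\) we know of no reduction of Theorem~\ref{thm:logBM} to a Euclidean statement. Our proof treats all \(n\geq3\) together, by viewing \(V\) as the volume of a conformal metric on \(\Sp\) and bounding its Ricci curvature from below. Its last step is the Bochner argument behind an inequality of Andrews, which Gursky and Streets used to obtain convexity properties on conformal classes; see \cite[Proposition 4.1]{GS}.

For \ref{R3} we use a barycentre in the spirit of Douady and Earle \cite{DE}, followed by Antonyan's recognition theorem for \(\BM(n)\) \cite{Ant07}. Unlike \(\Phi_t\), the resulting homeomorphism is not explicit. Our construction requires \(n<\infty\), so it does not cover the self-representations of \(\Isom(\HH^\infty)\) of \cite{MP2}.

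Section~\ref{sec:model} develops the convex geometry, Section~\ref{sec:rep} applies it to the representations, and Section~\ref{sec:comp} compares the model with the linear models in low dimension.

\section{Hyperbolic model for reflector bodies}\label{sec:model}

Throughout, \(m\coloneqq n-1\), and \(D\) is the closed unit ball of \(\R^n\). We refer to \cite{Schneider} for standard facts on convex bodies and to \cite{DSU} for those on \(\HH^\infty\).

\subsection{Hyperbolic space and the light cone}

Let \(B(a,b)=a_0b_0-a_1b_1-\dots-a_nb_n\) on \(\R\oplus\R^n\). We take \(\HH^n=\{B(a,a)=1,\ a_0>0\}\) with base point \(o=(1,0)\). Then \(G\) is the group of linear maps preserving \(B\) and \(\HH^n\), and the stabiliser of \(o\) is \(\Or(n)\). We write \(G^\circ\) for the identity component. The action on \(\R^n\) is defined by \(\widehat{gx}=g\hat x\), and it preserves \([x,y]=\frac12B(\hat x,\hat y)\).

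For \(x,y\in\Sp\) we have \([x,y]=\frac14|x-y|^2\in[0,1]\) and \([x,y]+[x,-y]=1\). The invariance of the bracket shows that \(x\mapsto gx/|gx|\) is a conformal map of \(\Sp\) with ratio \(|gx|^{-1}\), hence with Jacobian \(|gx|^{-m}\). Therefore
\begin{equation}\label{eq:jac}
\int_\Sp F(gx)\dd\sigma(x)=\int_\Sp F\dd\sigma
\end{equation}
whenever \(F\) is positively homogeneous of degree \(-m\) and integrable on \(\Sp\).

For \(u\in\Sp\) and \(s\geq0\), let \(g_{s,u}\) be the hyperbolic translation with axis through \(o\) that sends \(o\) to \((\cosh s,u\sinh s)\). For \(y\in\Sp\), direct computation gives
\begin{equation}\label{eq:boost}
|g_{s,u}y|=e^s[y,-u]+e^{-s}[y,u]~,\qquad B(g_{s,u}o,\hat y)=e^s[y,u]+e^{-s}[y,-u]~,
\end{equation}
and
\begin{equation}\label{eq:boostlim}
e^{-s}g_{s,u}y\longrightarrow[y,-u]\,u\quad\text{as }s\to\infty,\text{ uniformly in }y~.
\end{equation}

\subsection{Space of measures}

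Fix \(0<t<1\). Under \(\sigma\), the variable \(z\mapsto[y,z]\) has the beta law with parameters \((\frac m2,\frac m2)\), so \(\int[y,z]^t\dd\sigma(z)=\kappa\). Thus every finite signed measure \(\mu\) on \(\Sp\) satisfies
\begin{equation}\label{eq:mass}
\A_t(\mu,\sigma)=\mu(\Sp)~.
\end{equation}
The following fact is classical.

\begin{lemma}\label{lem:sign}
The form \(\A_t\) is negative definite on signed measures of total mass zero.
\end{lemma}
\begin{proof}
For \(|\lambda|\leq1\) we have \((1-\lambda)^t=1-\sum_{k\geq1}b_k\lambda^k\), where \(b_k>0\) and \(\sum b_k=1\). If \(\mu(\Sp)=0\), then
\[2^t\kappa\,\A_t(\mu,\mu)=-\sum_{k\geq1}b_k\Big|\int y^{\otimes k}\dd\mu(y)\Big|^2~.\]
This vanishes only if \(\mu\) annihilates all polynomials, that is, only if \(\mu=0\).
\end{proof}

Let \(\mathcal H_t\) be the completion of the measures of mass zero for \(-\A_t\), and let \(\VV_t=\R\sigma\oplus\mathcal H_t\). This is an infinite-dimensional Hilbert space for the norm
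\begin{equation}\label{eq:norm}
\|v\|^2=2\A_t(v,\sigma)^2-\A_t(v,v)~,
\end{equation}
and \(|\A_t(v,w)|\leq\|v\|\|w\|\). We set
\[\HH^\infty=\{v\in\VV_t\mid\A_t(v,v)=1,\ \A_t(v,\sigma)>0\}~,\qquad\cosh d_{\HH^\infty}(v,w)=\A_t(v,w)~.\]
The \emph{Klein model} is the homeomorphism \(v\mapsto v/\A_t(v,\sigma)\) from \(\HH^\infty\) onto the open unit ball of \(\sigma+\mathcal H_t\) centred at \(\sigma\). It sends geodesics to line segments.

Let \(\PP\) be the compact space of probability measures on \(\Sp\) with the weak topology, and let \(\PP^*\) be the complement of the Dirac masses.

\begin{lemma}\label{lem:top}
Weak convergence of positive measures implies convergence in \(\VV_t\). The space \(\PP\) embeds homeomorphically in the closed Klein ball, and meets the open ball in \(\PP^*\).
\end{lemma}
\begin{proof}
If \(\mu_j\to\mu\) weakly, then \(\mu_j\otimes\mu_j\) and \(\mu_j\otimes\mu\) tend weakly to \(\mu\otimes\mu\). As the kernel is continuous, \(\|\mu_j-\mu\|\to0\). A continuous injection of a compact space is an embedding. Finally, for \(\mu\in\PP\) we have \(1-\|\mu-\sigma\|^2=\A_t(\mu,\mu)\geq0\), with equality exactly when \(\mu\otimes\mu\) is carried by the diagonal.
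\end{proof}

In particular the Dirac masses span a dense subspace of \(\VV_t\), and \(\VV_t\) is separable.

\subsection{Space of reflector bodies}

Let \(\Rf\) be the space of all reflector bodies. They are convex because \([\cdot,y]\) is a convex function. If \(f\) is positive and continuous on \(\Sp\), then
\begin{equation}\label{eq:radial}
\frac1{r_{W(f)}(x)}=\max_{y\in\Sp}\frac{[x,y]}{f(y)}~.
\end{equation}
Hence \(\min f\leq r_{W(f)}\leq\max f\), so \(W(f)\in\Rf\). The definitions give \(h_{W(f)}\leq f\) and \(W(h_K)=K\) for \(K\in\Rf\). Hausdorff convergence in \(\Rf\) is equivalent to uniform convergence of the radial functions. It implies uniform convergence of the functions \(h_K(y)=\max_{x\in\Sp}r_K(x)[x,y]\).

\begin{lemma}\label{lem:compact}
For each \(R>0\), the set \(\{K\in\Rf^1\mid K\subset RD\}\) is compact.
\end{lemma}
\begin{proof}
For \(K\) in this set, \(h_K\) is at most \(R\) and is \(R\)-Lipschitz on \(\Sp\). Moreover, for every \(y\in\Sp\),
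\[1=V(K)\leq\int_\Sp\min\Big(R,\frac{h_K(y)}{[x,y]}\Big)^m\dd\sigma(x)~.\]
For fixed \(R\), the right-hand side depends only on the number \(h_K(y)\), and tends to zero with it. So \(h_K\) has a positive lower bound independent of \(K\). Any sequence thus has a subsequence along which \(h_{K_j}\) converges uniformly to some \(f>0\). By \eqref{eq:radial}, \(K_j\to W(f)\), and the limit belongs to the set.
\end{proof}

Let \(K\in\Rf\) and \(x\in\Sp\). By \eqref{eq:radial} there is \(y\in\Sp\) with
\begin{equation}\label{eq:contact}
r_K(x)[x,y]=h_K(y)~.
\end{equation}
Then \(y\neq x\), and \(P(y,h_K(y))\) supports \(K\) at \(r_K(x)x\) with outer normal \(x-y\). For almost every \(x\), the body has a unique outer unit normal \(\nu\) at that point, and then \(y=x-2\langle x,\nu\rangle\nu\) is unique. This is the direction \(\gamma_K(x)\). By uniqueness and compactness, \(\gamma_K\) is continuous on its domain, so the measures \eqref{eq:St} are well defined. They all have the same support, and \(S_0(K)\) has mass \(V(K)\). Since \(r_D=h_D=1\) and \(\gamma_D(x)=-x\), we have \(S_t(D)=\sigma\).

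\begin{lemma}\label{lem:S}
Let \(K\in\Rf\) and \(t\geq0\).
\begin{enumerate}[label=(\roman*)]
\item If \(Z\) is the support of \(S_t(K)\), then \(K=\bigcap_{y\in Z}P(y,h_K(y))\). In particular \(Z\) has at least two points.
\item The map \(K\mapsto S_t(K)\) is weakly continuous.
\item For every continuous function \(\phi\) on \(\Sp\),
\[\frac{\mathrm d}{\mathrm ds}\Big|_{s=0}V\big(W(h_Ke^{s\phi})\big)=m\int\phi\dd S_0(K)~.\]
\end{enumerate}
\end{lemma}
\begin{proof}
(i) We have \(\gamma_K(x)\in Z\) for almost every \(x\). So the continuous functions \(1/r_K\) and \(\max_{y\in Z}[\cdot,y]/h_K(y)\) agree almost everywhere, hence everywhere. A single paraboloid is unbounded, which gives the last assertion.

(ii) Let \(K_j\to K\). For almost every \(x\), all the reflected directions are defined, and every cluster point of \(\gamma_{K_j}(x)\) solves \eqref{eq:contact}. Thus \(\gamma_{K_j}\to\gamma_K\) almost everywhere, and dominated convergence applies.

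(iii) Put \(K_s=W(h_Ke^{s\phi})\). Fix \(x\) in the domain of \(\gamma_K\), and let \(y_s\) realise the maximum \eqref{eq:radial} for \(f=h_Ke^{s\phi}\). Then
\[s\phi(y_s)\leq\log r_{K_s}(x)-\log r_K(x)\leq s\phi(y_0)~,\]
and \(y_s\to y_0=\gamma_K(x)\) as \(s\to0\), by uniqueness of \(y_0\). So the difference quotients of \(r_{K_s}^m\) are uniformly bounded near \(s=0\) and converge almost everywhere to \(m(\phi\circ\gamma_K)r_K^m\). It remains to integrate.
\end{proof}

In three dimensions, reflector bodies have a more familiar form. Let \(\KK\) be the reals, the complex numbers or the quaternions, and let \(m=\dim_\R\KK\), so that \(n=2,3\) or \(5\). Scalars act on \(\KK^2\) on the right. The Hopf map is
\[\eta\colon\KK^2\to\R\oplus\KK=\R^n~,\qquad\eta(z)=\big(|z_1|^2-|z_2|^2,\ 2z_1\bar z_2\big)~.\]
We write \(\supp(M)\) for the usual support function of a convex body \(M\subset\KK^2\).

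\begin{lemma}\label{lem:hopf}
The map \(M\mapsto\eta(M)\) is a homeomorphism from the space of unit balls of \(\KK\)-norms on \(\KK^2\) onto \(\Rf\). It satisfies
\[h_{\eta(M)}(-\eta(w))=\supp(M)(w)^2~,\qquad V(\eta(M))=\frac{\operatorname{vol}(M)}{\operatorname{vol}\{|z|\leq1\}}~.\]
The volume-preserving \(\KK\)-linear maps induce the action of \(G\) if \(\KK=\R\), and that of \(G^\circ\) otherwise.
\end{lemma}
\begin{proof}
The map \(\eta\) is onto, its fibres are the orbits of the unit scalars, and \(|\eta(z)|=|z|^2\). Expanding both sides gives
\begin{equation}\label{eq:hopf}
[\eta(z),-\eta(w)]=|\bar w_1z_1+\bar w_2z_2|^2~.
\end{equation}
So the preimages of the paraboloids are the sets \(\{|\lambda|\leq1\}\), with \(\lambda\) a non-zero \(\KK\)-linear form. By the Hahn--Banach theorem, the preimages of reflector bodies are exactly the unit balls of \(\KK\)-norms. The formula for \(h_{\eta(M)}\) follows from \eqref{eq:hopf}. Continuity in both directions and the formula for \(V\) follow from \(r_{\eta(M)}\circ\eta=r_M^2\), since \(\eta\) sends the uniform probability of \(\Sp^{2m-1}\) to \(\sigma\).

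Finally, identify \((a_0,a_1,b)\in\R\oplus\R\oplus\KK\) with the Hermitian matrix \(\left(\begin{smallmatrix}a_0+a_1&b\\ \bar b&a_0-a_1\end{smallmatrix}\right)\). Then \(\widehat{\eta(z)}=2zz^*\), and a linear map \(A\) acts by \(a\mapsto AaA^*\). This is the classical covering \(\mathrm{SL}_2(\KK)\to G^\circ\). For \(\KK=\R\), the matrix \(\operatorname{diag}(1,-1)\) gives a reflection.
\end{proof}

\subsection{The logarithmic Brunn--Minkowski inequality}

\begin{proof}[Proof of Theorem~\ref{thm:logBM}]
By \cite{BLYZ}, if \(M,N\subset\R^2\) are origin-symmetric convex bodies, then
\[\big\{z\mid\langle z,w\rangle\leq\supp(M)(w)^{1-s}\supp(N)(w)^s\ \text{ for all }w\in\Sp^1\big\}\]
has area at least \(\area(M)^{1-s}\area(N)^s\). By Lemma~\ref{lem:hopf} and \eqref{eq:hopf}, this is the case \(n=2\).

From now on \(m\geq2\). Put \(f_s=h_K^{1-s}h_L^s\) and \(\ell=\log(h_L/h_K)\). For an integer \(q\geq3\), define
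\[U(s,x)=\frac1q\log\int_\Sp\Big(\frac{[x,y]}{f_s(y)}\Big)^q\dd\sigma(y)~,\qquad F_q(s)=\log\int_\Sp e^{-mU(s,x)}\dd\sigma(x)~.\]
The function \(U\) is smooth on \(\R\times\Sp\), since \([x,y]^q\) is polynomial in \(x\in\Sp\). As \(q\to\infty\), the norm \(e^U\) increases to \(1/r_{W(f_s)}\) by \eqref{eq:radial}. Hence \(F_q(s)\to\log V(W(f_s))\), and it suffices to prove that \(F_q\) is concave.

\medskip\noindent\emph{Step 1: derivatives of \(U\).}
Dots denote derivatives in \(s\). In Steps 1 and 2, covariant derivatives, norms and traces refer to the round metric \(\gm_0\). For a function \(w\) on an open subset of \(\Sp\), put
\[T(w)=\nabla^2w+\mathrm dw\otimes\mathrm dw+\tfrac12\big(1-|\mathrm dw|^2\big)\gm_0~.\]
The function \(p=1-\langle\cdot,y\rangle\) satisfies \(\nabla^2p=(1-p)\gm_0\) and \(|\mathrm dp|^2=2p-p^2\). It follows that
\begin{equation}\label{eq:flat}
T(\log[\cdot,y])=0\quad\text{on }\Sp\setminus\{y\}~.
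\end{equation}

Fix \((s,x)\), and let \(\mathbb E\) be the expectation in \(y\) for the probability measure proportional to \(([x,y]/f_s(y))^q\dd\sigma(y)\). Consider the random covector \(\alpha=\mathrm d_x\log[x,y]\), and let \(\Sigma\geq0\) be its covariance form on \(T_x\Sp\). Both \(|\alpha|^2\) and \(|\nabla\alpha|\) are \(O([x,y]^{-1})\), so they are integrable. Differentiation under the integral gives
\[\mathrm dU=\mathbb E\alpha~,\qquad\nabla^2U=\mathbb E\nabla\alpha+q\Sigma~,\qquad\ddot U=q\Var(\ell)~,\qquad\mathrm d\dot U=-q\Cov(\ell,\alpha)~.\]
The first two identities and \eqref{eq:flat} yield
\begin{equation}\label{eq:TU}
T(U)=(q-1)\Sigma+\tfrac12(\tr\Sigma)\gm_0~.
\end{equation}
The last two and the Cauchy--Schwarz inequality yield, for every \(\xi\in T_x\Sp\),
\begin{equation}\label{eq:CS}
\mathrm d\dot U(\xi)^2\leq q\,\ddot U\,\Sigma(\xi,\xi)~.
\end{equation}

\medskip\noindent\emph{Step 2: a Ricci bound.}
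Fix \(s\) and let \(\gm=e^{-2U}\gm_0\). The formula for a conformal change of metric \cite[Theorem 1.159]{Besse} reads
\begin{align*}
\Ric_\gm&=(m-1)\gm_0+(m-2)(\nabla^2U+\mathrm dU\otimes\mathrm dU)+\big(\tr\nabla^2U-(m-2)|\mathrm dU|^2\big)\gm_0\\
&=(m-2)T(U)+\big(\tr T(U)\big)\gm_0~.
\end{align*}
Inserting \eqref{eq:TU} and using \((\tr\Sigma)\gm_0\geq\Sigma\), we obtain
\[\Ric_\gm=(m-2)(q-1)\Sigma+(q+m-2)(\tr\Sigma)\gm_0\geq(m-1)q\,\Sigma~.\]
In particular \(\Ric_\gm\geq0\), and \eqref{eq:CS} gives
\begin{equation}\label{eq:key}
\mathrm d\dot U(\xi)^2\leq\frac{1}{m-1}\,\ddot U\,\Ric_\gm(\xi,\xi)~.
\end{equation}

\medskip\noindent\emph{Step 3: Bochner's formula.}
Let \(\omega\) be the normalised volume measure of \(\gm\), which is proportional to \(e^{-mU}\sigma\). With \(\psi=\dot U-\int\dot U\dd\omega\), we have
\begin{equation}\label{eq:Fq}
F_q''(s)=m^2\int\psi^2\dd\omega-m\int\ddot U\dd\omega~.
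\end{equation}
As \(\psi\) has mean zero, there is a smooth function \(\varphi\) whose \(\gm\)-gradient \(\xi\) satisfies \(\operatorname{div}_\gm\xi=\psi\). The integrated Bochner formula and the bound \(|\operatorname{Hess}_\gm\varphi|_\gm^2\geq\psi^2/m\) give
\[\int\Ric_\gm(\xi,\xi)\dd\omega=\int\big(\psi^2-|\operatorname{Hess}_\gm\varphi|_\gm^2\big)\dd\omega\leq\frac{m-1}m\int\psi^2\dd\omega~.\]
Now integrate by parts, and use \eqref{eq:key} and the Cauchy--Schwarz inequality:
\begin{align*}
\Big(\int\psi^2\dd\omega\Big)^2=\Big(\int\mathrm d\dot U(\xi)\dd\omega\Big)^2
&\leq\frac1{m-1}\int\ddot U\dd\omega\int\Ric_\gm(\xi,\xi)\dd\omega\\
&\leq\frac1m\int\ddot U\dd\omega\int\psi^2\dd\omega~.
\end{align*}
Since \(\ddot U\geq0\), this gives \(m\int\psi^2\dd\omega\leq\int\ddot U\dd\omega\). By \eqref{eq:Fq}, \(F_q''\leq0\).
\end{proof}

\begin{corollary}\label{cor:mink}
Let \(t>0\) and \(K,L\in\Rf^1\). Then \(\int h_L^t\dd S_t(K)\geq1\), with equality if and only if \(L=K\).
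\end{corollary}
\begin{proof}
Let \(\ell=\log(h_L/h_K)\). By Theorem~\ref{thm:logBM}, \(V(W(h_Ke^{s\ell}))\geq1\) for \(s\in[0,1]\), with equality at \(s=0\). So \(\int\ell\dd S_0(K)\geq0\) by Lemma~\ref{lem:S}(iii). Jensen's inequality for the probability measure \(S_0(K)\) gives
\[\int h_L^t\dd S_t(K)=\int e^{t\ell}\dd S_0(K)\geq1~.\]
Equality clearly holds for \(L=K\). Conversely, equality forces \(\ell=0\) on the support of \(S_0(K)\). Then \(L\subset K\) by Lemma~\ref{lem:S}(i), and \(V(L)=V(K)\) gives \(L=K\).
\end{proof}

\subsection{The Minkowski problem}

Write \(\bar S_t(K)\) for the probability measure proportional to \(S_t(K)\).

\begin{theorem}\label{thm:minkowski}
For every \(t>0\), the map \(\bar S_t\colon\Rf^1\to\PP^*\) is a homeomorphism.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:S}, the map is continuous and takes its values in \(\PP^*\). For \(\mu\in\PP^*\), put
\begin{equation}\label{eq:c}
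J_\mu(L)=\int h_L^t\dd\mu~,\qquad c(\mu)=\min_{x\in\Sp}\int[x,y]^t\dd\mu(y)~.
\end{equation}
The function \(c\) is continuous and positive on \(\PP^*\). Since \(h_L(y)\geq r_L(x)[x,y]\) for all \(x,y\in\Sp\),
\begin{equation}\label{eq:coercive}
J_\mu(L)\geq c(\mu)\,(\max r_L)^t~.
\end{equation}

\emph{Injectivity.} If \(\mu=\bar S_t(K)\), then Corollary~\ref{cor:mink} says that \(K\) is the unique minimiser of \(J_\mu\) on \(\Rf^1\).

\emph{Surjectivity.} Let \(\mu\in\PP^*\). By \eqref{eq:coercive} and Lemma~\ref{lem:compact}, \(J_\mu\) attains its minimum on \(\Rf^1\) at some \(K\). Given a continuous \(\phi\), put \(K_s=W(h_Ke^{s\phi})\). As \(h_{K_s}\leq h_Ke^{s\phi}\), we have for all real \(s\)
\[V(K_s)^{-t/m}\int h_K^te^{ts\phi}\dd\mu\geq J_\mu\big(V(K_s)^{-1/m}K_s\big)\geq J_\mu(K)~,\]
with equality at \(s=0\). The derivative of the left-hand side at \(0\) therefore vanishes. By Lemma~\ref{lem:S}(iii), this means that \(\int\phi\,h_K^t\dd\mu=J_\mu(K)\int\phi\dd S_0(K)\). Hence \(\mu=J_\mu(K)S_t(K)\).

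\emph{Continuity of the inverse.} Suppose that \(\mu_j=\bar S_t(K_j)\) tends to \(\mu=\bar S_t(K)\). We have \(J_{\mu_j}(K_j)\leq J_{\mu_j}(D)=1\) and \(c(\mu_j)\to c(\mu)>0\). By \eqref{eq:coercive} and Lemma~\ref{lem:compact}, the \(K_j\) stay in a compact subset of \(\Rf^1\). Every cluster point has image \(\mu\), so it equals \(K\).
\end{proof}

\section{The exotic representations via reflector bodies}\label{sec:rep}

In this section \(0<t<1\) is fixed.

\subsection{The action of the isometry group}

For a continuous function \(\phi\) on \(\Sp\), let \(\tilde\phi\) be its extension to \(\R^n\) that is positively homogeneous of degree \(t\). We let \(G\) act linearly on signed measures by
\begin{equation}\label{eq:action}
\int\phi\dd\big(\pi_t(g)\mu\big)=\int\tilde\phi(gy)\dd\mu(y)~.
\end{equation}
This action preserves positivity. It also preserves \(\A_t\), because \([y,z]^t\) is \(G\)-invariant and homogeneous of degree \(t\) in each variable.

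\begin{lemma}\label{lem:equiv}
For \(g\in G\) and \(K\in\Rf\), we have \(gK\in\Rf\), \(V(gK)=V(K)\) and \(S_t(gK)=\pi_t(g)S_t(K)\).
\end{lemma}
\begin{proof}
The first claim follows from \(gP(y,c)=P(gy/|gy|,c/|gy|)\). Extend \(r_K\) homogeneously with degree \(-1\). Then \(r_{gK}(gx)=r_K(x)\), and \eqref{eq:jac} gives the second claim.

Let \(Y_K=\gamma_K/(h_K\circ\gamma_K)\), extended with degree \(0\). For almost every \(x\), the vector \(Y_K(x)\) is the only \(Y\in\R^n\) such that \([\cdot,Y]\leq1\) on \(K\) with equality at \(r_K(x)x\). Hence \(Y_{gK}(gx)=gY_K(x)\) almost everywhere. By definition, \(\int\phi\dd S_t(K)=\int\tilde\phi(Y_K)r_K^m\dd\sigma\), and this integrand has degree \(-m\). So \eqref{eq:jac} gives
\[\int\phi\dd S_t(gK)=\int\tilde\phi\big(gY_K(x)\big)r_K(x)^m\dd\sigma(x)=\int\tilde\phi(gy)\dd S_t(K)(y)~.\qedhere\]
\end{proof}

For \(a=go\) we have \(|g^{-1}x|=B(a,\hat x)\). Thus \(E_a\coloneqq gD=\{x\mid B(a,\hat x)\leq1\}\) is an ellipsoid of revolution with a focus at the origin. Lemma~\ref{lem:equiv} and \eqref{eq:jac} give
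\begin{equation}\label{eq:iota}
\iota_t(a)=S_t(E_a)=\pi_t(g)\sigma=B(a,\hat y)^{-m-t}\dd\sigma(y)~.
\end{equation}
Moreover, by \eqref{eq:boostlim} and Lemma~\ref{lem:top},
\begin{equation}\label{eq:dirac}
e^{-ts}\pi_t(g_{s,u})\sigma\longrightarrow\kappa\,\delta_u\quad\text{in }\VV_t\text{ as }s\to\infty~.
\end{equation}

\begin{proposition}\label{prop:irr}
The action \(\pi_t\) extends to a strongly continuous irreducible representation on \(\VV_t\) that preserves \(\HH^\infty\). The only point of \(\HH^\infty\) fixed by \(\Or(n)\) is \(\sigma\).
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:top}, the map \(g\mapsto\pi_t(g)\mu\in\VV_t\) is continuous for positive measures, hence for signed measures. By \eqref{eq:norm} and the invariance of \(\A_t\),
\[\|\pi_t(g)\mu\|^2\leq\big(1+2\|\pi_t(g^{-1})\sigma\|^2\big)\|\mu\|^2~.\]
So the operators \(\pi_t(g)\) are locally uniformly bounded, and they extend to a strongly continuous representation. It preserves \(\HH^\infty\), since \(\pi_t(g)\sigma\) is positive.

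Next, every \(v\in\VV_t\) satisfies
\begin{equation}\label{eq:average}
\int_{\Or(n)}\pi_t(k)v\dd k=\A_t(v,\sigma)\sigma~.
\end{equation}
Indeed, if \(v\) and \(\nu\) are measures, both sides have \(\A_t\)-product \(v(\Sp)\nu(\Sp)\) with \(\nu\), and measures are dense. This proves the statement on fixed points.

By \eqref{eq:dirac}, the orbit of \(\sigma\) spans a dense subspace. So if a closed invariant subspace contains some \(v\neq0\), there is \(g\) with \(\A_t(\pi_t(g)v,\sigma)\neq0\). By \eqref{eq:average} the subspace contains \(\sigma\), and hence equals \(\VV_t\).
\end{proof}

\subsection{Exotic embedding of hyperbolic space}

\begin{proposition}\label{prop:qi}
For all \(a,b\in\HH^n\),
\[0\leq d_{\HH^\infty}(\iota_t(a),\iota_t(b))-t\,d_{\HH^n}(a,b)\leq\log2~.\]
The representation \(\pi_t\) is conjugate to \(\rho_t\), and the conjugacy carries \(\iota_t\) to \(f_t\).
\end{proposition}
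\begin{proof}
We may assume that \(a=o\) and \(b=g_{s,u}o\). Let \(d\) be the distance between their images. By \eqref{eq:mass}, \eqref{eq:action} and \eqref{eq:boost},
\[\cosh d=\int\big(e^s[y,-u]+e^{-s}[y,u]\big)^t\dd\sigma(y)~.\]
The integrand is at most \(e^{ts}\). By concavity, it is at least \(e^{ts}[y,-u]+e^{-ts}[y,u]\). Hence \(\cosh(ts)\leq\cosh d\leq e^{ts}\), which gives the estimate. By Proposition~\ref{prop:irr} and the classification of \cite{MP}, \(\pi_t\) is conjugate to some \(\rho_{t'}\). Under this conjugacy \(\iota_t=f_{t'}\), because both maps send \(o\) to the unique fixed point of \(\Or(n)\). Then \eqref{eq:MP} forces \(t'=t\).
\end{proof}

As in \cite{FLX}, we detect linear independence through complex singularities.

\begin{proposition}\label{prop:indep}
Distinct points of \(\HH^n\) have linearly independent images in \(\VV_t\) under \(\iota_t\).
\end{proposition}
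\begin{proof}
Suppose that there is a relation with non-zero coefficients between the images of distinct points \(a_1,\dots,a_k\); necessarily \(k\geq2\). Each \(a_j\) is a positive multiple of \((1,b_j)\), where the \(b_j\) are distinct and \(|b_j|<1\). Choose a plane through the origin on which they have distinct orthogonal projections, and identify it with \(\mathbb C\). Write these projections as \(2w_j/(1+|w_j|^2)\), with distinct \(w_j\) in the open unit disc. On the unit circle of this plane, \(B(a_j,\hat z)\) is a positive multiple of \(|z-w_j|^2\). So \eqref{eq:iota} gives
\[\sum_{j=1}^kc_j\,(1-w_j/z)^{-m-t}(1-\bar w_jz)^{-m-t}=0\qquad\text{for }|z|=1~,\]
with all \(c_j\neq0\) and principal branches. Assume that \(|w_1|\) is maximal, so that \(w_1\neq0\). The identity extends holomorphically to the annulus \(|w_1|<|z|<1/|w_1|\). As \(z\) tends to \(w_1\) radially, the first term is unbounded and the others stay bounded, a contradiction.
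\end{proof}

\subsection{The closed convex hull}

\begin{proposition}\label{prop:core}
The map \(\Phi_t\) is a \(G\)-equivariant homeomorphism from \(\Rf^1\) onto \(C_t\). This set is the closed convex hull of \(\iota_t(\HH^n)\), and in the Klein model it is \(\PP^*\).
\end{proposition}
\begin{proof}
We work in the Klein model, where \(\Phi_t=\bar S_t\). By Theorem~\ref{thm:minkowski} and Lemmas~\ref{lem:top} and~\ref{lem:equiv}, \(\Phi_t\) is an equivariant homeomorphism onto \(\PP^*\). This set is invariant, and it is closed and convex in the open ball by Lemma~\ref{lem:top}.

Let \(C\) be a closed convex subset of \(\HH^\infty\) containing \(\iota_t(\HH^n)\). By \eqref{eq:dirac}, its closure in the closed ball contains all Dirac masses, hence all of \(\PP\). So \(C\supset\PP^*\), and \(\PP^*\) is the closed convex hull of \(\iota_t(\HH^n)\).

Finally, let \(C\) be any non-empty closed convex invariant set. The point of \(C\) nearest to \(\sigma\) is fixed by \(\Or(n)\), so it is \(\sigma\). Hence \(C\) contains \(\iota_t(\HH^n)\), and therefore \(\PP^*\).
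\end{proof}

From now on we identify \(C_t\) with \(\PP^*\). Consider the compact convex set
\[\X\coloneqq\Big\{\mu\in\PP\ \Big|\ \int y\dd\mu(y)=0\Big\}\subset\PP^*~.\]

\begin{lemma}\label{lem:slice}
Every \(\mu\in C_t\) has a unique nearest point \(\iota_t(\beta(\mu))\) in \(\iota_t(\HH^n)\). The map \(\beta\colon C_t\to\HH^n\) is continuous and equivariant, and \(\beta^{-1}(o)=\X\). Consequently there are homeomorphisms
\[C_t\cong\HH^n\times\X~,\qquad C_t/G\cong\X/\Or(n)~,\qquad C_t/G^\circ\cong\X/\SO(n)~.\]
\end{lemma}
\begin{proof}
For \(a=go\), we have \(\A_t(\mu,\iota_t(a))=\A_t(\pi_t(g^{-1})\mu,\sigma)=\int|g^{-1}y|^t\dd\mu(y)\). Therefore
\begin{equation}\label{eq:dist}
\cosh d_{\HH^\infty}(\mu,\iota_t(a))=\frac{I_\mu(a)}{\sqrt{\A_t(\mu,\mu)}}~,\qquad I_\mu(a)\coloneqq\int B(a,\hat y)^t\dd\mu(y)~.
\end{equation}
Along a unit-speed geodesic of \(\HH^n\), the function \(w=B(\cdot,\hat y)\) is positive and satisfies \(w''=w\) and \(|w'|\leq w\). Hence
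\[(w^t)''=tw^t-t(1-t)w^{t-2}(w')^2\geq t^2w^t>0~,\]
and \(I_\mu\) is strictly convex. Also \(I_\mu(o)=1\), while \(I_\mu(a)\geq c(\mu)e^{t\,d_{\HH^n}(o,a)}\) by \eqref{eq:boost} and \eqref{eq:c}. So \(I_\mu\) has a unique minimiser \(\beta(\mu)\), which is locally bounded in \(\mu\). It is continuous in \(\mu\) because \(I_\mu(a)\) is jointly continuous, and it is equivariant by uniqueness. The gradient of \(I_\mu\) at \(o\) is \(-t\int y\dd\mu\), so \(\beta^{-1}(o)=\X\).

Let \(g_a\in G^\circ\) be the translation \(g_{s,u}\) that sends \(o\) to \(a\); it depends continuously on \(a\). The map \(\mu\mapsto(\beta(\mu),g_{\beta(\mu)}^{-1}\mu)\) is a homeomorphism onto \(\HH^n\times\X\), with inverse \((a,\nu)\mapsto g_a\nu\). An element of \(G\) that sends a point of \(\X\) into \(\X\) must fix \(o\). So the second component of this map identifies the quotients.
\end{proof}

\begin{proposition}\label{prop:radius}
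Every \(K\in\Rf^1\) satisfies \(\cosh^2d_{\HH^\infty}(\Phi_t(K),\iota_t(\HH^n))\leq2\kappa\), with equality if and only if \(K\) is an intersection of two paraboloids \(P(y,c)\).
\end{proposition}
\begin{proof}
By invariance we may assume that \(\mu=\bar S_t(K)\) lies in \(\X\). By \eqref{eq:dist}, the left-hand side is then \(1/\A_t(\mu,\mu)\), and
\[\kappa\,\A_t(\mu,\mu)=\iint[y,z]^t\dd\mu\dd\mu\geq\iint[y,z]\dd\mu\dd\mu=\frac12~.\]
Equality holds if and only if any two points of the support of \(\mu\) are equal or antipodal. As \(\mu\) is centred, this means that its support has exactly two points. In that case \(K\) is an intersection of two paraboloids by Lemma~\ref{lem:S}(i). Conversely, if \(K=P(y_1,c_1)\cap P(y_2,c_2)\), then each point of \(\partial K\) lies on the boundary of one of the two, so \(\gamma_K\) takes only the values \(y_1\) and \(y_2\).
\end{proof}

\subsection{Topology of the quotient}

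Let \(Q\) be the Hilbert cube. We use four results of infinite-dimensional topology. Keller's theorem says that an infinite-dimensional compact convex subset of a Hilbert space is homeomorphic to \(Q\). If a compact metric space \(Z\) is an \(\Or(n)\)-equivariant absolute retract, then \(Z/H\) is an absolute retract for every closed subgroup \(H\) \cite{Ant88}. By Toru\'nczyk's theorem \cite{Tor}, a locally compact separable absolute neighbourhood retract is a \(Q\)-manifold if, for each \(\varepsilon>0\), it has two self-maps that are \(\varepsilon\)-close to the identity and have disjoint images. The fourth result is the following. Our way of combining them follows \cite[\S4]{GJ}, where they are applied to another space.

\begin{theorem}[Antonyan {\cite[Theorem 3.3]{Ant07}}]\label{thm:ant}
Let \(\Or(n)\) act continuously on a Hilbert cube \(Z\). Assume the following.
\begin{enumerate}[label=(\alph*)]
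\item The space \(Z\) is an \(\Or(n)\)-equivariant absolute retract with a unique fixed point \(*\).
\item There is an equivariant homotopy \(\Theta_s\) starting at the identity such that \(\Theta_s(z)=*\) if and only if \(s=1\) or \(z=*\).
\item For a closed subgroup \(H\), the fixed set \(Z^H\) is \(\{*\}\) if \(H\) is transitive on \(\Sp\), and is a Hilbert cube otherwise.
\item For every closed subgroup \(H\), the space \((Z\setminus\{*\})/H\) is a \(Q\)-manifold.
\end{enumerate}
Then \(Z/\Or(n)\) is homeomorphic to \(\BM(n)\).
\end{theorem}

\begin{theorem}\label{thm:BM}
We have \(C_t\cong\R^n\times Q\) and \(C_t/G\cong\BM(n)\). If \(n\) is odd, then also \(C_t/G^\circ\cong\BM(n)\).
\end{theorem}
\begin{proof}
For the first two claims, by Lemma~\ref{lem:slice}, it suffices to check the hypotheses of Theorem~\ref{thm:ant} for \(Z=\X\) and \(*=\sigma\). Recall that \(\X\) is a compact convex subset of \(\VV_t\), on which \(\Or(n)\) acts by linear isometries.

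We start with (c). If \(H\) is transitive, then \(\sigma\) is the only \(H\)-invariant probability measure. Otherwise \(\Sp/H\) is a connected metric space with more than one point, so the \(H\)-invariant continuous functions form an infinite-dimensional space. Those that are \(L^2(\sigma)\)-orthogonal to the affine functions form a subspace of finite codimension. For each such \(\phi\), we have \((1+\varepsilon\phi)\sigma\in\X^H\) for small \(\varepsilon\). So \(\X^H\) is infinite-dimensional, and Keller's theorem applies. In particular \(\X\cong Q\).

For (a), let \(\X\) be a closed invariant subset of a metrisable \(\Or(n)\)-space. Dugundji's extension theorem gives a retraction \(r\) onto \(\X\), and \(p\mapsto\int_{\Or(n)}k^{-1}r(kp)\dd k\) is an equivariant one. For (b), take \(\Theta_s(\mu)=(1-s)\mu+s\sigma\).

For (d), the space \((\X\setminus\{\sigma\})/H\) is open in the compact absolute retract \(\X/H\). By Toru\'nczyk's theorem, it is enough to find two continuous \(\Or(n)\)-equivariant self-maps of \(\X\setminus\{\sigma\}\), arbitrarily close to the identity, with disjoint images. For \(0<\tau<1\), consider the Poisson integral
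\[\phi_\mu(x)=\int\frac{1-\tau^2}{|\tau x-y|^n}\dd\mu(y)~,\qquad x\in\Sp~.\]
It is real-analytic, depends continuously on \(\mu\) in the uniform norm, and lies between two positive constants independent of \(\mu\). If \(f\) is continuous on \(D\) and harmonic inside, then \(\int f\phi_\mu\dd\sigma=\int f(\tau y)\dd\mu(y)\). This shows that \(\Psi_1(\mu)\coloneqq\phi_\mu\sigma\) belongs to \(\X\), and that it tends to \(\mu\) uniformly on \(\X\) as \(\tau\to1\). Testing on homogeneous harmonic polynomials shows that \(\phi_\mu=1\) only for \(\mu=\sigma\).

Fix \(\tau\) close to \(1\). Let \(\chi_\mu\) be \(|\phi_\mu-1|\) minus its \(L^2(\sigma)\)-projection onto the affine functions. These functions are uniformly bounded. So, for small \(\varepsilon>0\), the map
\[\Psi_2(\mu)\coloneqq(\phi_\mu+\varepsilon\chi_\mu)\sigma\]
takes values in \(\X\) and is uniformly close to \(\Psi_1\). Both maps are continuous and equivariant. If \(\mu\neq\sigma\), the analytic function \(\phi_\mu-1\) takes both signs on the connected sphere, so its absolute value is not analytic. Thus \(\Psi_2(\mu)\) has no analytic density, and it is neither \(\sigma\) nor a value of \(\Psi_1\). This proves (d).

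If \(n\) is odd, let \(\Or(n)\) act on \(\X\) through the surjection \(\Or(n)\to\SO(n)\), \(k\mapsto(\det k)k\). A closed subgroup and its image have the same identity component, so one is transitive on \(\Sp\) if and only if the other is. Hence (a)--(d) hold for this action as well, and its orbit space is \(\X/\SO(n)\).
\end{proof}

\section{Comparison with the linear constructions}\label{sec:comp}

\subsection{Relation with the Fillastre--Long--Xu construction}

Let \(n=2\). By Lemma~\ref{lem:hopf}, \(\Rf^1\) is the space of symmetric plane convex bodies \(M\) of area \(\pi\), with its usual linear action. Let \(\lambda_M\) be the surface area measure of \(M\) on \(\Sp^1\), and let \(\area(M,N)\) be the mixed area.

\begin{proposition}\label{prop:FLX}
For origin-symmetric plane convex bodies \(M,N\) and \(0<t<1\),
\[\A_t\big(S_t(\eta(M)),S_t(\eta(N))\big)=\frac1{4\pi^2\kappa}\iint\frac{|\det(v,w)|^{2t}\dd\lambda_M(v)\dd\lambda_N(w)}{\big(\supp(M)(v)\,\supp(N)(w)\big)^{2t-1}}~.\]
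For \(t=\frac12\) this equals \(\area(M,N)/\pi\), the form used in \cite{FLX}.
\end{proposition}
\begin{proof}
Let \(\nu(z)\) be the outer unit normal of \(M\) at \(r_M(z)z\), for \(z\in\Sp^1\). By \eqref{eq:hopf}, \(\gamma_{\eta(M)}(\eta(z))=-\eta(\nu(z))\) almost everywhere. Computing areas of sectors in two ways shows that \(\nu\) sends \(r_M^2\dd\theta\) to \(\supp(M)\lambda_M\). Hence
\[S_t(\eta(M))=\frac1{2\pi}(-\eta)_*\big(\supp(M)^{1-2t}\lambda_M\big)~.\]
Since \([\eta(v),\eta(w)]=\det(v,w)^2\), the formula follows. For \(t=\frac12\) we have \(\kappa=2/\pi\), and it remains to use
\[\supp(M)(w)=\frac14\int|\det(v,w)|\dd\lambda_M(v)~,\qquad\area(M,N)=\frac12\int\supp(M)\dd\lambda_N~.\qedhere\]
\end{proof}

So in the plane, \(S_t\) is Lutwak's \(L_p\) surface area measure with \(p=2t\), and the geodesics of \(C_t\) are obtained by adding these measures. For \(p=1\) this addition is the Minkowski sum, which explains why support functions lead to the parameter \(\frac12\). For that parameter, \ref{R5} is Behrend's reverse isoperimetric inequality \cite{Behrend}: every symmetric plane convex body has a linear image whose squared perimeter is at most \(16\) times its area.

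\subsection{Complex and quaternionic normed planes}

By Lemma~\ref{lem:hopf} and Proposition~\ref{prop:core}, for \(n=3\) and \(n=5\) the quotient \(C_t/G^\circ\) is canonically the space of isometry classes of complex, respectively quaternionic, normed planes. Comparing with Theorem~\ref{thm:BM} gives the following.

\begin{corollary}
The Banach--Mazur compactum of two-dimensional complex normed spaces is homeomorphic to \(\BM(3)\), and that of two-dimensional quaternionic normed spaces is homeomorphic to \(\BM(5)\). \qed
\end{corollary}

\end{document}
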